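# Homoclinic chaos and fractal scattering of passive particles by a topographical vortex in a current of arbitrary period and waveform

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider tracers advected by a fixed point vortex in a uniform periodic current $U(t)>0$ whose maximum is at most $3/2$ of its minimum. The flow is proven to have a transversal homoclinic orbit whenever the current is unsteady, whatever its period and waveform. No small parameter is used. For $U=\epsilon+\xi\sin t$ the result covers every $\epsilon>0$ and every $0<|\xi|\le\epsilon/5$. This includes the values $\epsilon=0.5$, $\xi=0.1$ at which Budyansky, Uleysky and Prants observed fractal scattering numerically. The proof continues a hypothetical unbroken separatrix to complex tracers that collide with the vortex when the current is weakest. As a consequence, the singularities of the trapping time have positive Hausdorff dimension, and the length of the scattering curve grows at least as a power of the number of tracers.

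## 1. Introduction

A current passing over a seamount can hold a vortex above it. If the current has a tidal component, the vortex exchanges water with its surroundings, and particle paths can be chaotic although the velocity field is simple [1, 2]. In a planar incompressible flow with streamfunction $\Psi$, a passive particle obeys the Hamiltonian equations

$$\dot x=-\partial_y\Psi,\qquad \dot y=\partial_x\Psi. \tag{1}$$

Budyansky, Uleysky and Prants [3] (see also [4, 5]) studied the open flow $\Psi=\ln\sqrt{x^2+y^2}+x(\epsilon+\xi\sin t)$. For $\epsilon=0.5$, $\xi=0.1$ they found numerically that the time a tracer spends near the vortex is a fractal function of its launch point, with dimension $d\simeq1.84$. Their analytical support for homoclinic chaos is the Melnikov integral [6]. That argument applies only when $\xi$ lies below an unspecified threshold depending on $\epsilon$. It also needs one particular Fourier coefficient of the separatrix to be nonzero, which is not verified in [3]. It therefore does not establish chaos at the simulated parameters.

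Other known methods do not reach this problem. The theory of exponentially small splitting, begun by Lazutkin [7], has been developed for polynomial and trigonometric systems [8]. It is asymptotic in the frequency and requires a nonvanishing constant. Ushiki's theorem [9] excludes saddle connections without any small parameter, but it concerns entire maps, and the period map of a point vortex is not entire. The theorems of [10, 11] on periodically forced point vortices describe the core, not the separatrix. To our knowledge, no non-perturbative proof of chaotic scattering has been given for this flow.

We give one here, for a fixed range of amplitudes and for all periods and waveforms. It includes arbitrarily fast tides, for which the splitting is exponentially small. From Ushiki we take the idea of continuing a presumed connection analytically until a contradiction appears. From Lazutkin we take the idea that splitting becomes visible near complex singularities. The new ingredients are a monotonicity property of complex tracers and a comparison at the moment of weakest current.

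In Section 2 we construct the saddle orbit and state the theorem on homoclinic chaos. Section 3 proves that the separatrix splits. Section 4 derives the fractal properties of the trapping time, and Section 5 discusses the scope of the results.

## 2. Model flow

Let $U$ be continuously differentiable with period $P$. With $x+iy=\rho e^{i\theta}$ and $\Psi=\ln\rho+U(t)x$, the equations of motion are

$$\dot x=-\frac{y}{\rho^2},\qquad \dot y=\frac{x}{\rho^2}+U(t). \tag{2}$$

Throughout we assume

$$m=\min U>0,\qquad M=\max U\le\tfrac32 m. \tag{3}$$

The period map $f$ is real-analytic and preserves area. Since $|\dot\rho|\le M$ and $\dot\Psi=\dot Ux$, no real tracer reaches the vortex in finite time. The reflection $(x,y,t)\mapsto(x,-y,-t)$ replaces $U(t)$ by $U(-t)$. We call it the *mirror*.

Put $\Psi_M=\ln\rho+Mx$. Then

$$\frac{d}{dt}\ln\rho=\frac{Uy}{\rho^2},\qquad \dot\theta=\frac{1+Ux}{\rho^2},\qquad \dot\Psi_M=(M-U)\dot x. \tag{4}$$

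The difference $\Delta$ of two solutions, written as a complex number, satisfies

$$\frac{d}{dt}\big(\operatorname{Re}\Delta\,\operatorname{Im}\Delta\big)=-\frac{|\Delta|^2\cos(\theta_1+\theta_2)}{\rho_1\rho_2}. \tag{5}$$

A tangent vector $e$ carried by the flow obeys (5) with the two solutions equal. Writing its normal as $-ie=|e|e^{i(\theta-\chi)}$, we have

$$\rho^2\dot\chi=2\sin^2\chi+Ux. \tag{6}$$

**Lemma 1.** *There is a hyperbolic $P$-periodic solution $p(t)$ with positive multipliers, on which $1/M\le -x\le\rho\le1/m$ and $|\theta-\pi|<\pi/6$. Its stable manifold has an outer and an inner branch.*

*(a) Solutions on the outer branch stay in $x<0$, and $y\to-\infty$ as $t\to-\infty$.*

*(b) A solution on the inner branch crosses the positive $x$ axis a last time. Then $\theta$ increases to $\pi/2$ at a time $t_+$, after which $\pi/2<\theta<7\pi/6$.*

*(c) Let $e$ be tangent to the inner branch and oriented toward $p$. Then $0<\chi\le\pi/3$ for $t\ge t_+$, and also along $p$ itself.*

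*The unstable manifold has the mirror properties.*

*Proof.* Consider any periodic solution in $x<0$. The extrema of $x$ and $\rho$ occur on the axis $y=0$, where $\ddot x=-\dot y/\rho^2$ and $\dot y=U-1/|x|$. Hence $1/M\le|x|\le\rho\le1/m$.

On the negative axis $\Psi_M\le-1-\ln M$. By (4), this bound extends to arcs in $y>0$ that start on the axis and to arcs in $y<0$ that end on it. With $s=M|x|\in[1,3/2]$ it gives

$$|x|/\rho\ge se^{1-s}>\sqrt3/2. \tag{7}$$

So $|\theta-\pi|<\pi/6$. By (5), the form $\operatorname{Re}e\operatorname{Im}e$ strictly decreases along such a solution, which is therefore hyperbolic. These bounds and the implicit function theorem continue the fixed point $(-1/m,0)$ along the currents $(1-\kappa)m+\kappa U$, $0\le\kappa\le1$. This produces $p$.

The stable direction has $\operatorname{Re}e\operatorname{Im}e>0$ at all times, so the multipliers are positive. Let $e$ point down and to the left. Then $\chi$ is periodic with values in $(-\pi/6,2\pi/3)$. At its extrema, (6) gives $1/3\le\sin^2\chi\le3/4$. Thus $0<\chi\le\pi/3$ along $p$.

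Follow a solution on the stable manifold backward. While it remains in the sector $|\theta-\pi|\le\pi/3$, (5) shows that $(x-x_p)(y-y_p)$ is positive and grows, without bound if the solution stays forever. Call the branch outer if both factors are negative, and inner otherwise.

On the outer branch $x<-1/M$, so the solution cannot leave the sector while $y\ge-1/m$. It cannot stay in $y\ge-1/m$ forever, since then $x\to-\infty$ and eventually $\dot y\ge m/2$. Below $y=-1/m$ we have $\dot y\ge m/2$ and $\dot x>0$. This proves (a).

On the inner branch $x>-1/m$, so the solution must leave the sector. Since $y>y_p$ and $y_p$ has zeros, every arc in $y<0$ ends on the axis, with $\dot y\ge0$ there. Thus $|x|\ge1/M$ on the arc, and (7) applies to it. The backward exit is therefore through $\theta=2\pi/3$. In $y>0$ the radius increases with $t$, so $\rho\le1/m$ there. Consequently $\dot\theta\ge m^2/4$ for $0\le\theta\le2\pi/3$, which proves (b).

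For $t\ge t_+$ we have $-3/2\le Ux\le0$. By (6), $\chi$ cannot pass upward through $0$, and it increases whenever it lies in $(\pi/3,2\pi/3)$. Since it approaches its values along $p$, (c) follows. ∎

The last crossings in (b) form a simple closed curve $\Gamma^s$, which winds once around the cylinder $\{(t\bmod P,\,x):x>0\}$. The first crossings of the inner unstable branch form a curve $\Gamma^u$. For a steady current the two coincide, and the flow is integrable.

**Theorem 1.** *Let (3) hold and let $U$ be nonconstant. Then $\Gamma^s\ne\Gamma^u$, and $p$ has a transversal homoclinic orbit.*

The first assertion is proved in Section 3. The second follows from it by a classical argument (compare [12]), which we include.

Each of $\Gamma^s,\Gamma^u$ bounds, together with $p$, a cylinder of trajectories. The integral invariant $x\,dy-\Psi\,dt$ therefore has the same integral over both curves. So the signed area between them vanishes when weighted by the positive density $\partial_x\Psi=1/x+U$. If the curves differ, $\Gamma^u$ has points on both sides of $\Gamma^s$. The invariant curves of $f$ are analytic, so they cross with a contact of finite odd order $j$. If $j=1$ we are done.

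For $j\ge3$ we use Moser's theorem [13]. Near $p(0)$ there are analytic coordinates in which

$$f(X,Y)=\big(X/g(XY),\;Yg(XY)\big),\qquad g(0)=\lambda\in(0,1). \tag{8}$$

Take the inner branches to be $X>0$ and $Y>0$. The homoclinic orbit supplies an unstable arc $X=a(Y-Y_0)^j+\cdots$ and a stable arc $Y=b(X-X_0)^j+\cdots$, with $X_0,Y_0>0$ and $ab\ne0$. Near $X=X_0$, the $n$th image of the first arc is a graph with positive height of order $\lambda^n$ and slope $O(n\lambda^n)$. The second arc reaches this height with slope of order $\lambda^{n(j-1)/j}$. For large $n$ the two arcs meet transversally.

## 3. Complex tracers and separatrix splitting

We keep time real and let $x,y$ be complex. Put $z=x+iy$ and $\zeta=\bar x+i\bar y$. Equations (2) become

$$\dot z=i(1/\bar\zeta+U),\qquad \dot\zeta=i(1/\bar z+U).$$

A complex tracer is thus a pair of points, each moving with the fluid velocity at the other. It is real when $z=\zeta$. Write

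$$z=x_1+iy_1=re^{i\theta},\qquad \zeta=x_2+iy_2=Re^{i\varphi},\qquad 1/\bar z=a_1+ib_1,\qquad 1/\bar\zeta=a_2+ib_2,$$

$$\delta=\theta-\varphi,\quad \beta=\tfrac12(\theta+\varphi),\quad D=\zeta-z=|D|e^{i(\beta-\chi)},\quad h=y_2-y_1,\quad Q=a_2-a_1.$$

Direct differentiation, using $\dot D=i\bar D/(\bar z\bar\zeta)$, gives

$$\dot x_1=-b_2,\qquad \dot y_1=a_2+U,\qquad \dot x_2=-b_1,\qquad \dot y_2=a_1+U, \tag{9}$$

$$\dot h=-Q,\qquad \dot\delta=-UQ,\qquad \dot\theta=\frac{\cos\delta}{rR}+Ua_1,\qquad \frac{d}{dt}\ln(rR)=U(b_1+b_2), \tag{10}$$

$$\frac{d}{dt}\ln|D|=-\frac{\sin2\chi}{rR},\qquad rR\,\dot\chi=\cos\delta-\cos2\chi+\frac U2(R\cos\theta+r\cos\varphi). \tag{11}$$

The definitions also give

$$|D|\cos\chi=(R-r)\cos\frac\delta2,\qquad |D|\sin\chi=(R+r)\sin\frac\delta2,\qquad Q=-\frac{|D|\cos(\beta+\chi)}{rR}. \tag{12}$$

In particular, when $R=r$,

$$r^2\dot\chi=\cos\frac\delta2\Big(2\cos\frac\delta2+Ur\cos\beta\Big). \tag{13}$$

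Suppose the parameter of a real analytic curve with tangent $e$ is given a small imaginary part $\eta>0$. Then $D=-2i\eta e+O(\eta^2)$, so the angle $\chi$ reduces to that of Section 2.

Parametrize the local stable curve of $f$ by $\gamma(\sigma)$, with $f(\gamma(\sigma))=\gamma(\lambda\sigma)$ and $\gamma'(0)$ pointing down and to the left. Its complex points with $|\sigma|\le\sigma_0$ form the *stable disc*. By Lemma 1, $\beta+\chi\in(5\pi/6,3\pi/2)$ along $p$. We can therefore fix $\sigma_0$ so small that the following holds. A solution starting in the disc at a time $kP$, $k\in\mathbb Z$, with $\operatorname{Im}\sigma>0$, has $|\theta-\pi|<\pi/6$, $0<\chi<\pi/2$ and $Q>0$ from then on. Both $D$ and $\delta$ tend to zero along it.

Call such a solution a *tail* on $[t_+,\infty)$ if it extends to that interval with

$$\theta(t_+)=\pi/2,\qquad \delta(t_+)\le\pi/2,\qquad \pi/2\le\theta\le3\pi/2,\qquad Q\ge0 .$$

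The main estimate is that these inequalities are automatically strict.

**Lemma 2.** *On a tail,*

$$0<\delta<\pi/2,\qquad rR\le m^{-2},\qquad R>r,\qquad \cos\delta-\cos2\chi\le3/2,\qquad Q>0.$$

*Moreover $\pi/2<\theta<3\pi/2$ for $t>t_+$, and $\delta<\pi/4$ whenever $\theta>\pi$.*

*Proof.* **Step 1: the angles.** By (10), $h=\int_t^\infty Q$ and $\delta=\int_t^\infty UQ$. Both are positive and nonincreasing, and

$$mh\le\delta\le Mh. \tag{14}$$

At $t_+$ we have $y_2>y_1>0$, so $\varphi>0$ and $\delta<\pi/2$. Then $\dot\theta>0$ whenever $\cos\theta=0$, which gives the strict bounds on $\theta$.

**Step 2: the product $rR$.** It increases at $t_+$, and its upper limit at infinity is at most $m^{-2}$. So it suffices to bound it at an interior maximum. There $b_2=-b_1=b$ and $\frac{d}{dt}(b_1+b_2)\le0$. Put $A_l=-a_l$. Since $A_1\ge0$ and $A_1A_2-b^2=\cos\delta/(rR)>0$, both $A_l$ are positive.

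We have $\frac{d}{dt}(a_1+ib_1)=i(a_1+ib_1)^2(a_2-ib_2+U)$, and likewise with the indices exchanged. Hence

$$0\ge\frac{d}{dt}(b_1+b_2)=U(A_1^2+A_2^2-2b^2)-(A_1+A_2)(A_1A_2-3b^2).$$

Let $G=\sqrt{A_1A_2}$ and $s=A_1+A_2\ge2G$. The coefficient of $U$ is positive. With $U$ replaced by $G$, the right side equals

$$G(s-2G)(s+G)+b^2(3s-2G)\ge0 .$$

Thus $G\ge U\ge m$, and $1/(rR)\ge A_1A_2\ge m^2$.

**Step 3: below the axis.** Suppose $\theta(t)>\pi$, and let $t_1<t$ be the last time at which $\theta=\pi$. Then $\dot y_1(t_1)\le0$, so $R\le\cos\delta/m$ at $t_1$. There $h=R\sin\delta$, and (14) gives $\sin2\delta/(2\delta)\ge2/3>2/\pi$. Hence $\delta(t)\le\delta(t_1)<\pi/4$. Also $\dot x_2>0$ on $(t_1,t)$, so

$$-x_2(t)\le\frac{\cos^2\delta(t_1)}{m}\le\frac{\cos^2\delta(t)}{m}. \tag{15}$$

**Step 4: $R>r$.** By (12), $0<\chi<\pi$. At $\chi=\pi/2$ we have $R=r$, so $Ur\le3/2$ by Step 2. If $\theta\le\pi$, then $\cos\beta\ge-\cos(\delta/2)$. If $\theta>\pi$, then $2\cos(\delta/2)>3/2$ by Step 3. In both cases (13) gives $\dot\chi>0$.

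So if $\chi$ ever reached $\pi/2$, it would stay above that value, and $|D|$ would increase by (11). This contradicts $D\to0$. Hence $\chi<\pi/2$, $R>r$, and $|D|$ decreases.

**Step 5: the bound on $\Lambda=\cos\delta-\cos2\chi$.** Suppose $\Lambda>3/2$ at some time. Then $\pi/3<\chi<\pi/2$, and (12) gives

$$4rR-|z+\zeta|^2=|D|^2\Big(\sin^2\chi-\frac{1+\sin^2(\delta/2)}{\cos^2(\delta/2)}\cos^2\chi\Big)\ge0,$$

because the fraction is at most $3$. Therefore

$$|R\cos\theta+r\cos\varphi|\le|Re^{i\theta}+re^{i\varphi}|=|z+\zeta|\le2/m .$$

By (11), $\dot\chi\ge m^2(\Lambda-3/2)>0$. Then $\dot\Lambda=UQ\sin\delta+2\dot\chi\sin2\chi>0$. The situation persists, and $\chi$ grows at least linearly. This contradicts Step 4.

**Step 6: $Q>0$.** Suppose $a_1=a_2=-A$ at some time. Then $A>0$, since $0<\delta<\pi/2$, and

$$r=-\frac{\cos\theta}{A},\qquad R=-\frac{\cos\varphi}{A},\qquad h=\frac{u\sin\delta}{A},\qquad\text{where } u=\cos2\beta .$$

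So $u>0$, and (14) gives $A<Mu$. The inequality $R>r$ means $|\cos\varphi|>|\cos\theta|$. It forces $\beta>\pi$, so (15) applies. With $c=\cos\delta$,

$$\frac{u+c}{2}=\cos\theta\cos\varphi<\cos^2\varphi=A|x_2|<\frac32uc^2 .$$

Thus $0<c<u(3c^2-1)$. On the other hand, $Q=0$ and (12) give $\cos2\chi=-u$. So $u\le3/2-c$ by Step 5. Together these yield $3c^2-2c^3>1$, which is false on $[0,1]$. ∎

**Lemma 3.** *For every $B$ there is a $B'$ with the following property. A tail with $R(t_0)\le B$ at some $t_0\ge t_+$ lies in the stable disc at all times $kP\ge t_0+B'$.*

*Proof.* Since $r<1/m$ and $|D|$ decreases, $R\le B+2/m$ after $t_0$. We first show that $\delta\to0$ uniformly over these tails.

While $\delta\ge\pi/4$ we have $\theta\le\pi$. Then $Q\ge(\cos\varphi-\cos\theta)/R\ge2\sin^2(\delta/2)/R$, so this stage has bounded duration.

While $\delta_0\le\delta\le\pi/4$, (12) and Lemma 2 give $\chi\ge\delta_0/2$ and $\cos2\chi\ge-0.8$. By (11), $|D|$ then decays at a definite exponential rate. Since $|D|\ge h\ge\delta_0/M$, this stage also has bounded duration.

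Now suppose the delays before the first entry into the disc were unbounded. At entry $\lambda\sigma_0<|\sigma|\le\sigma_0$, while $\delta\to0$ along the sequence. A subsequence of entry points therefore converges to a real point of the stable curve other than $p(0)$. By continuous dependence, its entire past lies in $x\le0$, $\rho\le1/m$. This contradicts Lemma 1(a, b). ∎

Call a complex solution defined for all $t$ a *loop* if there are times $t_-<t_+$ such that:

- it is a tail on $[t_+,\infty)$ and the mirror image of a tail on $(-\infty,t_-]$;
- $x_1>0$, $x_2>0$ and $R>r$ on $(t_-,t_+)$;
- the complex stable and unstable curves coincide near its position at $t=0$.

The two curves here are the discs transported along the solution. They are smooth complex curves in the holomorphic coordinates $(z,\bar\zeta)$.

By Lemma 2, all nearby points of the common curve are also loops. On both tails $Q>0$. On the middle interval we take $\theta,\varphi\in[-\pi/2,\pi/2]$, and there $\dot y_1,\dot y_2\ge m$. At $t_\pm$ we have $|y_1|<1/m$ and $|h|<\pi/(2m)$. It follows from (9) that

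$$t_+-t_-\le\frac{2}{m^2},\qquad \int_{t_-}^{t_+}a_1\,dt\le\frac{2+\pi}{m}. \tag{16}$$

**Lemma 4.** *If $\Gamma^s=\Gamma^u$, there are loops with $z(0)$ real, positive and tending to zero. They can be chosen to converge locally uniformly for $t\ne0$ to solutions that enter the stable and unstable discs. The limit has $z\to0$ as $t\to0$.*

*Proof.* **Step 1: the first loops.** Let $r_*$ be the least $x$ with $(0,x)\in\Gamma^s$, and take the real homoclinic solution through it. The two inner branches form one curve. Orient it from the unstable end to the stable end.

By Lemma 1, $\chi(t_+)\in(0,\pi/3]$ and $\chi(t_-)\in[-\pi/3,0)$ modulo $2\pi$. Between these times $0\le\dot\chi\le2\dot\theta$ by (4) and (6), so $\chi$ gains at most $2\pi$. Hence $|\chi|\le\pi/3$ on $[t_-,t_+]$.

In particular, the curve crosses the axis upward at $r_*$. The points of its complexification with $z$ real and slightly below $r_*$ thus have small $\eta>0$. These solutions are loops. Indeed, $\beta+\chi\in(\pi/2,3\pi/2)$ for $t\ge t_+$ gives $Q>0$, and the mirror statement holds in the past. The bound on $\chi$ gives $R>r$, and $\operatorname{Re}D>0$ near $t_\pm$ gives $x_2>0$.

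**Step 2: compactness.** Consider loops with real $z(0)\to J\in[0,r_*)$. Then $t_-<0<t_+$. Fix $\tau>0$. We claim that $R$ is uniformly bounded for $t\ge\tau$. As long as $x_2$ stays positive after time $0$, we have $r\ge mt$. There are three cases.

- If $t_+\ge\tau$, then $R(t_+)\le1/(m^3\tau)$, and $|\dot\zeta|\le M+1/(m\tau)$ on $[\tau,t_+]$.
- If $t_+<\tau$ and $x_2>0$ on $[0,\tau]$, then $R(\tau)\le1/(m^3\tau)$.
- Otherwise $x_2=0$ at some time in $[t_+,\tau]$, where $R\le r+h\le(1+\pi/2)/m$.

The claim follows, because $|D|$ decreases on the tail. By Lemma 3, all the loops lie in the stable disc from a common time on.

The quantity $E=\ln(rR)+U(x_1+x_2)$ obeys $\dot E=\dot U(x_1+x_2)$. Integrating backward from the disc bounds $r$ away from zero on compact subsets of $t>0$. The same reasoning applies for $t<0$. So a subsequence converges locally uniformly for $t\neq0$, and we may assume that the times $t_\pm$ converge.

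Finally, $R>r$ implies $|\frac{d}{dt}r^2|\le2+2Mr$. If $J=0$, the limit therefore has $z\to0$ as $t\to0$. If $J>0$, then $r$ stays away from zero near $t=0$, and the convergence holds for all $t$.

**Step 3: for $J>0$ the limit is a loop.** A real limit would give $(0,J)\in\Gamma^s$, contrary to the choice of $r_*$. So the limit is not real, and it has a tail at each end. Lemma 2 applies to both.

On the middle interval, $y_1$ and $y_2$ strictly increase. By (9), neither $x_1$ nor $x_2$ has an interior minimum. Since $x_1(t_\pm)=0$ and $x_2(t_\pm)>0$, both are positive inside. If $R=r$ at an interior time, (12) and (13) show that $R-r$ changes sign, which is impossible.

Either the sequence already contains the limit, or the limit is an accumulation point of intersections of its stable and unstable curves. In the second case the curves coincide by the identity theorem.

**Step 4: reaching the vortex.** Let $J$ be the infimum of the real values $z(0)\in(0,r_*)$ taken by loops, and suppose $J>0$. By Steps 2 and 3, the loops with $z(0)=J$ form a nonempty compact set. Choose one with the largest $R(0)$.

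The holomorphic function $z$ is not constant on the common curve through this loop, since otherwise $R(0)$ could be increased. It is therefore an open map, and there are loops with real $z(0)<J$. This contradiction shows that $J=0$. ∎

**Proof that $\Gamma^s\ne\Gamma^u$.** Choose the origin of time so that $U(0)=m$. Suppose the curves coincide, and take the loops of Lemma 4. By (10), the function $K=\delta-mh$ satisfies

$$\dot K=-(U-m)Q .$$

On the tails $Q>0$, and on the middle interval $-Q\le a_1$. So (16) gives, for every loop and hence for the limit,

$$K(\tau)-K(-\tau)\le\frac{2+\pi}{m}\max_{|t|\le\tau}\big(U(t)-m\big). \tag{17}$$

The right side tends to zero with $\tau$. We show, however, that the limit solution has $\liminf_{\tau\to0+}K(\tau)>0$. Let $t_+$ now denote the limiting value.

Suppose first that $t_+=0$. Then $Q\ge0$ for all $t>0$. The limit solution reaches the vortex, so it is not real, and $Q>0$ for large $t$. Since $U$ is nonconstant and periodic, for $\tau\le1$ we get

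$$K(\tau)\ge\int_1^\infty(U-m)Q\,dt>0 .$$

Suppose next that $t_+>0$. On $(0,t_+)$ we have $x_1\ge0$ and $y_1>0$, and $y_2$ strictly increases. Since $x_1(0+)=0$ and $\dot x_1=-y_2/R^2$, there is a $\tau_1\in(0,t_+)$ with $y_2(\tau_1)<0$. For $0<\tau\le\tau_1$ it follows that $\varphi<0<\theta$ and $h<y_2(\tau_1)$. Hence $K(\tau)\ge m|y_2(\tau_1)|>0$.

The mirror argument gives $\limsup_{\tau\to0+}K(-\tau)<0$. This contradicts (17) and completes the proof of Theorem 1. ∎

## 4. Trapping times and fractals

Fix $L>1/(2m)$. Since $|x|/\rho^2\le1/(2|y|)$, all tracers in $|y|\ge L$ move upward with speed bounded below. Launch tracers from the line $y=-L$ at any fixed moment, taken as $t=0$. Let $T(x_0)\in(0,\infty]$ be the time of arrival at $y=L$. The setting of [3] is $L=6$, $m=0.4$, $M=0.6$.

Let $S$ be the set of points with $T=\infty$ that are limits of points with finite $T$. These are the singularities of the scattering function. For $N$ equally spaced launch points in a segment, define the length used in [3],

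$$\mathcal L_N=\sum_i|T_{i+1}-T_i|,$$

with $\mathcal L_N=\infty$ if some $T_i$ is infinite.

**Theorem 2.** *Let (3) hold and let $U$ be nonconstant. There are constants $\nu,C>0$ and a segment $I$ of the launch line such that*

$$\dim_H(S\cap I)\ge\nu,\qquad \mathcal L_N\ge CN^{\nu}\quad\text{for all large }N.$$

*Proof.* We apply Smale's horseshoe construction [14] to the homoclinic orbit of Theorem 1. In the coordinates (8) it gives a thin rectangle $\Pi=\{|X|\le X_1,\ |Y|\le Y_1\}$, an integer $k$, and disjoint compact strips $\Pi_0,\Pi_1\subset\Pi$. Every arc in $\Pi$ joining the two vertical sides contains, in each strip, a subarc that $f^k$ maps to another such arc. Let $A>2$ be a Lipschitz constant of $f^k$ on $\Pi$, and put $\nu=\ln2/\ln A$.

Points of $\Pi$ with small $X<0$ follow the outer unstable branch and escape. Their escape time tends uniformly to infinity as $X\to0^-$. So $\Pi$ contains two vertical strips $\Pi',\Pi''$ of escaping points, with every escape time in one exceeding every escape time in the other by at least $1$.

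By Lemma 1(a), the outer stable branch runs from $p(0)$ to $y=-\infty$. Being analytic, it crosses the launch line at an isolated intersection. By (8), some iterate $f^{n_0}$ then maps a segment $I$ of that line onto an arc joining the vertical sides of $\Pi$.

Inductively we obtain nested closed intervals $I_w\subset I$, indexed by binary words $w$ of length $n$. Their points visit $\Pi_0,\Pi_1$ in the order $w$, and $f^{n_0+nk}(I_w)$ crosses $\Pi$.

Each $I_w$ contains escaping points. Hence every infinite word is the itinerary of a point of $S$. Points whose itineraries first differ at place $n$ are at least $\mathrm{const}\cdot A^{-n}$ apart. The itinerary map is thus Hölder with exponent $\nu$ onto the binary sequences with metric $2^{-n}$. That space has Hausdorff dimension one, so $\dim_H(S\cap I)\ge\nu$.

The $2^n$ intervals $I_w$ are disjoint. Each contains two subintervals of length at least $\mathrm{const}\cdot A^{-n}$ that are mapped across $\Pi'$ and $\Pi''$. If $N\ge\mathrm{const}\cdot A^n$, both contain launch points, and $I_w$ contributes at least $1$ to $\mathcal L_N$. Taking the largest such $n$ gives $\mathcal L_N\ge CN^\nu$. ∎

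In the convention $\mathcal L_N\sim N^{d-1}$, the theorem says that $d>1$.

## 5. Conclusion and discussion

Among currents satisfying (3), only the steady ones keep the separatrix intact. Every other current produces a horseshoe, hence positive topological entropy, and a trapping time with a fractal set of singularities. For the sinusoidal current, (3) reads $|\xi|\le\epsilon/5$. The homoclinic chaos and fractal scattering reported in [3] are therefore established at the simulated parameters, and for all $\epsilon$, from the rapidly forced regime $\epsilon\to0$ to the adiabatic regime $\epsilon\to\infty$.

The frequency plays no role because the splitting is never estimated on real trajectories. It is detected on a complex trajectory that hits the vortex, where only the sign of $U-m$ matters.

Several questions remain open. The constant $3/2$ comes from Steps 5 and 6 of Lemma 2, and we have no reason to regard it as a physical threshold. We do not show that the primary intersections are themselves transversal. Nor do we determine the value of $d$ or the exponent of the trapping-time tail, for which the figures $1.84$ and $2$ of [3] remain numerical estimates.
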